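\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\newcommand{\g}{\mathfrak{g}}
\title{\bf General solution of homogeneous anisotropic string cosmological models in 4+1 and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We obtain all homogeneous solutions of the lowest order string equations with non-constant dilaton, zero torsion and $\Lambda=0$, over every real Lie group of dimension $d\ge2$. The metric is not assumed to be diagonal. The solutions are labelled by algebraic data on the Lie algebra. Each is given by an explicit series of exponentials, which converges near the singularity and can be summed at all times. In particular every such solution has a Kasner type singularity. The four dimensional algebras are tabulated, the $A_{4,4}$ model is worked out as an example, and every Lie algebra is shown to carry an open set of accelerating universes.
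\end{abstract}

\section{Introduction}

String theory requires more than three space dimensions, and at very early times these need be neither flat nor isotropic. Their evolution at low curvature follows from the effective action, whose dilaton driven solutions underlie the pre-big bang scenario \cite{GV,LWC}. Exact solutions over the Bianchi groups were found in \cite{BK,GR}, and homogeneous cosmologies of dimension $4+1$ were classified in \cite{Hervik}.

Mojaveri and Rezaei-Aghdam \cite{MR} treated the four dimensional real Lie algebras with a time dependent dilaton, no torsion, and a metric which is diagonal in a fixed basis. For most algebras they found elementary solutions. These are often special; for instance, two scale factors coincide for $VIII\oplus R$ and $IX\oplus R$. For $III\oplus R$, $IV\oplus R$, $VI_a\oplus R$, $A^a_{4,2}$, $A^1_{4,2}$, $A_{4,3}$, $A_{4,4}$ and $A_{4,7}$ their ansatz has no solution at all. Solutions with a $B$-field were added in \cite{sequel}. The full solution space is known for certain individual groups. Already the vacuum Bianchi $IV$ model needs the sixth Painlev\'e transcendent \cite{TC}, so an elementary general solution cannot be expected.

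A different approach labels solutions by their behaviour at the singularity. Belinskii and Khalatnikov \cite{BKh} argued that a scalar field makes this behaviour Kasner-like. For homogeneous models in $3+1$ dimensions this has been proved type by type: by Ringstr\"om \cite{R1} for class A, by Radermacher \cite{Rad} for non-exceptional class B, and by Oude Groeniger \cite{OG} for $VI_{-1/9}$. The work closest to ours is Ringstr\"om's parametrization of the class A solutions by data on the singularity \cite{R2,R3}, the second reference allowing a potential. In higher dimensions there are general results, without symmetry, which start from subcritical asymptotic data \cite{DHRW} or from Cauchy data already in the subcritical regime \cite{FRS,OPR,FGR}. They do not say whether an arbitrary homogeneous solution becomes Kasner-like. Geodesic completeness at the opposite, expanding, end was recently studied in \cite{Gun}.

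Here we solve the model of \cite{MR} completely when the dilaton is not constant, for all Lie algebras, in all dimensions and for all left invariant metrics. We construct a family of solutions by an explicit recursion, and we prove that there are no others. To our knowledge neither this classification nor the Kasner behaviour of all solutions was known for general groups in any dimension $d\ge4$. The proof uses no classification of Lie algebras and no smallness assumption. Its starting point is a rescaled spatial metric which is monotone in time.

In section two we write the field equations for a non-diagonal metric. Section three introduces the algebraic data and tabulates their conditions for $d=4$. Section four states and proves the main theorem. In section five we treat $A_{4,4}$ and the accelerating solutions. Section six discusses the limits of the result and $T$-duality.

\section{Review of the homogeneous string equations}

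With zero torsion and $\Lambda=0$ the effective action is $\int d^{d+1}x\sqrt{-G}\,e^{\phi}(R+(\partial\phi)^2)$, and the field equations are
\begin{equation}\label{field}
R_{\mu\nu}=\nabla_\mu\nabla_\nu\phi,\qquad R=2\nabla^2\phi+(\partial\phi)^2 .
\end{equation}
Let $\g$ be a real Lie algebra of dimension $d\ge2$ with basis $X_i$ and $[X_i,X_j]=C^k_{ij}X_k$. Let $\sigma^i$ be the dual left invariant forms on its group. By a \emph{solution} we mean a solution of \eqref{field}, on its maximal time interval, of the form
\begin{equation}
ds^2=-dt^2+g_{ij}(t)\,\sigma^i\sigma^j,\qquad \phi=\phi(t),
\end{equation}
where $g$ is any positive definite matrix.

As in \cite{BK,MR} we use a time $\tau$ for which $n=dt/d\tau$ is a constant multiple of $e^{\phi}\sqrt{\det g}$. This fixes $\tau$ up to affine changes; a prime denotes $d/d\tau$. Equations \eqref{field} imply $\nabla^2e^\phi=0$, so that $\phi=\phi_0+N\tau$ with $N$ constant. Put
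\begin{equation}\label{defs}
S=\tfrac12g^{-1}g',\qquad \theta=\frac{n'}{n}=N+\tr S,\qquad |S|^2=\tr S^2 .
\end{equation}
Thus $S$ is a $g$-symmetric endomorphism of $\g$, and $\theta$ is the velocity of the shifted dilaton. Let $\ric$, $\Ric=g^{-1}\ric$ and $\scal$ be the Ricci tensor, Ricci endomorphism and scalar curvature of $g$, and let $r=n^2\scal$. The remaining field equations are
\begin{align}
&S'=-n^2\Ric,\label{evol}\\
&\tr(S\ad_X)-\tr\ad_{SX}=0\qquad(X\in\g),\label{mom}\\
&\theta^2-|S|^2+r=0.\label{ham}
\end{align}
For diagonal $g$ they are equivalent to the equations used in \cite{GR,MR}. They give
\begin{equation}\label{theta}
\theta'=-r=\theta^2-|S|^2 .
\end{equation}

The left side of \eqref{mom} is $(\operatorname{div}S)(X)$. It is linear in $S$ with constant coefficients, and $\operatorname{div}\Ric=0$ because $\scal$ is constant in space. Hence it is conserved by \eqref{evol}. When it vanishes we have $\scal'=-2\tr(S\Ric)$, and then \eqref{defs} and \eqref{evol} show that the left side of \eqref{ham} is conserved too.

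Below, limits and $O$-estimates refer to $\tau\to-\infty$, and $K$ denotes positive constants which may change from line to line.

\section{Real Lie algebras, their curvature and their Kasner data}

The Ricci tensor of a left invariant metric is \cite[7.38]{Besse}
\begin{align}
\ric_{ij}(g,C)={}&\tfrac14g_{ia}g_{jb}g^{km}g^{ls}C^a_{kl}C^b_{ms}-\tfrac12g_{ab}g^{kl}C^a_{ik}C^b_{jl}\nonumber\\
&-\tfrac12C^k_{il}C^l_{jk}-\tfrac12g^{kl}C^m_{km}\bigl(g_{ia}C^a_{lj}+g_{ja}C^a_{li}\bigr).\label{ric}
\end{align}
If $e_i$ is an orthonormal basis and $B$ is the Killing form, its trace is
\begin{equation}\label{scal}
\scal=-\tfrac14\sum_{i,j}|[e_i,e_j]|^2-\tfrac12\sum_iB(e_i,e_i)-\sum_i(\tr\ad_{e_i})^2 .
\end{equation}
From now on sums are written explicitly. For real numbers $q_1,\dots,q_d$ we set
\[
D=\operatorname{diag}(q_1,\dots,q_d),\qquad q_{ij}=q_i-q_j,\qquad \alpha^k_{ij}=1+q_k-q_i-q_j .
\]
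We call a basis $X_i$ of $\g$, numbers $q_i$ and a constant $\phi_0$ \emph{Kasner data} if
\begin{itemize}
\item[(a)] $\sum_iq_i^2=1$ and $N:=1-\sum_iq_i\neq0$;
\item[(b)] $\sum_jC^j_{ij}\,q_{ij}=0$ for each $i$;
\item[(c)] $\alpha^k_{ij}>0$ whenever $C^k_{ij}\ne0$.
\end{itemize}
This is a string frame version, for arbitrary $\g$, of the data on the singularity of \cite{R2,R3}. The exponents need not be distinct. Condition (a) forces $q_i<1$, so
\[
\alpha_0=\min\Bigl(\{\alpha^k_{ij}:C^k_{ij}\neq0\}\cup\{1-q_1,\dots,1-q_d\}\Bigr)>0 .
\]
For a positive definite matrix $\gamma$ we define
\begin{equation}\label{calR}
c^k_{ij}(\tau)=e^{\alpha^k_{ij}\tau}C^k_{ij},\qquad
\mathcal R(\gamma,\tau)=\det\gamma\;\ric(\gamma,c(\tau)).
\end{equation}
The matrix $\mathcal R$ takes the place of the potentials $V_i$ of \cite{MR}. Its off-diagonal entries carry an additional decay $e^{|q_{ij}|\tau}$; weights of this kind go back to \cite{AR,DHRW}. For $0<\sigma\le\infty$ write $[x]_\sigma=\min(|x|,\sigma)$, and note that $[x+y]_\sigma\le[x]_\sigma+[y]_\sigma$.

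\begin{lemma}\label{weights}
Assume (a) and (c). Consider a monomial of $\ric_{ij}$ in \eqref{ric} whose two structure constants are non-zero. Let $\alpha,\tilde\alpha$ be their exponents, and let $(a_\nu,b_\nu)$ be the index pairs of its factors $g$ and $g^{-1}$. Then
\[
\alpha+\tilde\alpha+\sum_\nu[q_{a_\nu b_\nu}]_\sigma\ \ge\ [q_{ij}]_\sigma+2\alpha_0 .
\]
\end{lemma}

\begin{proof}
In the third term of \eqref{ric}, $\alpha+\tilde\alpha=2-q_i-q_j\ge|q_{ij}|+2\alpha_0$. In the first, second and fourth terms we have respectively
\begin{align*}
q_{ij}&=(\alpha^a_{kl}-\alpha^b_{ms})+q_{ia}-q_{jb}+q_{km}+q_{ls},\\
q_{ij}&=(\alpha^b_{jl}-\alpha^a_{ik})+q_{ab}-q_{kl},\\
q_{ij}&=(\alpha^a_{lj}-\alpha^m_{km})+q_{ia}-q_{kl},
\end{align*}
together with the last identity with $i$ and $j$ exchanged. Now use subadditivity and $\alpha+\tilde\alpha\ge|\alpha-\tilde\alpha|+2\alpha_0$.
\end{proof}

Table 1 gives (b) and (c) for the four dimensional algebras of \cite{PW}, in the bases of \cite{MR}. These conditions are unchanged when each $X_i$ is rescaled, so four scales are free in every row. All other Kasner data are obtained by imposing (b) and (c) in other bases. The exponents $q_1=\dots=q_d=\pm1/\sqrt d$ are allowed in every basis of every algebra, so no row is empty.

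\begin{table}[ht]
\centering\scriptsize
\caption{Conditions for Kasner data in the standard bases. Here $[ij]=[X_i,X_j]$, and $(k|ij)$ means $1+q_k-q_i-q_j>0$. The list includes $III=VI_1$, $A_{4,8}=A_{4,9}^{-1}$ and $A_{4,10}=A_{4,11}^{0}$.}
\medskip
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l p{5.7cm} p{4.3cm} l}
\hline\hline
Algebra & Non-zero commutators & Condition (b) & Condition (c)\\ \hline
$I\oplus R$ & -- & -- & --\\
$2A_2$ & $[12]=X_2$, $[34]=X_4$ & $q_1=q_2$, $q_3=q_4$ & --\\
$II\oplus R$ & $[23]=X_1$ & -- & $(1|23)$\\
$IV\oplus R$ & $[12]=-X_2+X_3$, $[13]=-X_3$ & $2q_1=q_2+q_3$ & $(3|12)$\\
$V\oplus R$ & $[12]=-X_2$, $[13]=-X_3$ & $2q_1=q_2+q_3$ & --\\
$VI_0,VII_0\oplus R$ & $[13]=\pm X_2$, $[23]=X_1$ & -- & $(1|23),(2|13)$\\
$VI_a,VII_a\oplus R$ & $[12]=-aX_2\mp X_3$, $[31]=X_2+aX_3$ & $2q_1=q_2+q_3$ & $(2|13),(3|12)$\\
$VIII,IX\oplus R$ & $[23]=X_1$, $[31]=X_2$, $[12]=\mp X_3$ & -- & $(1|23),(2|13),(3|12)$\\
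$A_{4,1}$ & $[24]=X_1$, $[34]=X_2$ & -- & $(1|24),(2|34)$\\
$A^a_{4,2}$ & $[14]=aX_1$, $[24]=X_2$, $[34]=X_2+X_3$ & $aq_1+q_2+q_3=(a+2)q_4$ & $(2|34)$\\
$A_{4,3}$ & $[14]=X_1$, $[34]=X_2$ & $q_1=q_4$ & $(2|34)$\\
$A_{4,4}$ & $[14]=X_1$, $[24]=X_1+X_2$, $[34]=X_2+X_3$ & $q_1+q_2+q_3=3q_4$ & $(1|24),(2|34)$\\
$A^{a,b}_{4,5}$ & $[14]=X_1$, $[24]=aX_2$, $[34]=bX_3$ & $q_1+aq_2+bq_3=(1+a+b)q_4$ & --\\
$A^{a,b}_{4,6}$ & $[14]=aX_1$, $[24]=bX_2-X_3$, $[34]=X_2+bX_3$ & $aq_1+b(q_2+q_3)=(a+2b)q_4$ & $(2|34),(3|24)$\\
$A_{4,7}$ & $[14]=2X_1$, $[24]=X_2$, $[34]=X_2+X_3$, $[23]=X_1$ & $2q_1+q_2+q_3=4q_4$ & $(1|23),(2|34)$\\
$A^b_{4,9}$ & $[14]=(1+b)X_1$, $[24]=X_2$, $[34]=bX_3$, $[23]=X_1$ & $q_2+bq_3=(1+b)(2q_4-q_1)$ & $(1|23)$\\
$A^a_{4,11}$ & $[14]=2aX_1$, $[24]=aX_2-X_3$, $[34]=X_2+aX_3$, $[23]=X_1$ & $a(2q_1+q_2+q_3-4q_4)=0$ & $(1|23),(2|34),(3|24)$\\
$A_{4,12}$ & $[13]=X_1$, $[23]=X_2$, $[14]=-X_2$, $[24]=X_1$ & $q_1+q_2=2q_3$ & $(1|24),(2|14)$\\
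\hline\hline
\end{tabular}
\end{table}

\section{Exact solutions}

Given a basis and exponents obeying (a), we write
\begin{equation}\label{ansatz}
g_{ij}=e^{(q_i+q_j)\tau}\gamma_{ij},\qquad \gamma=1+u,\qquad \phi=\phi_0+N\tau,\qquad n=e^\tau\sqrt{\det\gamma}.
\end{equation}
Then $\gamma$ is the matrix of $g$ in the frame $f_i=e^{-q_i\tau}X_i$. Since \eqref{ric} is quadratic in $C$, the matrix of $n^2\ric$ in this frame is $\mathcal R$. With $\xi=u'+[D,u]$ and $v=\frac12\gamma^{-1}\xi$ we have $S=e^{-D\tau}(D+v)e^{D\tau}$, and \eqref{evol} becomes
\begin{equation}\label{veq}
v'=[D,v]-\gamma^{-1}\mathcal R .
\end{equation}
Using $\xi=2\gamma v$ and $\xi^T=u'-[D,u]$, this is equivalent to $\xi'-[D,\xi]=F$, that is
\begin{equation}\label{main}
u_{ij}''-q_{ij}^2\,u_{ij}=F_{ij},\qquad F=\xi^T\gamma^{-1}\xi-2\mathcal R(\gamma,\tau).
\end{equation}

We solve \eqref{main} in powers of the structure constants. Replace $\mathcal R$ by $\mu\mathcal R$ and put $u=\sum_{m\ge1}\mu^mu_m$. The coefficient $F_m$ of $\mu^m$ in $F$ depends only on $u_1,\dots,u_{m-1}$, and $F_1=-2\ric(1,c(\tau))$. We define
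\begin{equation}\label{rec}
F_m=\sum_\omega F_m^\omega e^{\omega\tau},\qquad
u_m=\sum_\omega u_m^\omega e^{\omega\tau},\qquad
(u_m^\omega)_{ij}=\frac{(F^\omega_m)_{ij}}{\omega^2-q_{ij}^2},
\end{equation}
where in each entry only the frequencies which occur in $F_m$ are kept. At the end we set $\mu=1$.

\begin{theorem}
Let $\g$ be any real Lie algebra of dimension $d\ge2$.
\begin{itemize}
\item[(i)] For any Kasner data the sums in \eqref{rec} are finite and the denominators are positive. The series $u=\sum_mu_m$ converges absolutely for all sufficiently negative $\tau$, and \eqref{ansatz} solves \eqref{field}. With $t=\int_{-\infty}^\tau n\,d\tau$ one has
\begin{equation}\label{asym}
S\to D,\qquad t^{-q_i-q_j}g_{ij}\to\delta_{ij},\qquad \phi-N\ln t\to\phi_0\qquad(t\to0).
\end{equation}
\item[(ii)] On the whole maximal interval $(-\infty,\tau_+)$ of this solution,
\begin{equation}\label{global}
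\gamma(\tau)=1+\lim_{\zeta\to0^+}\sum_{m\ge1}\sum_\omega\frac{u_m^\omega\,e^{\omega\tau}}{\Gamma(1+\zeta\omega)} .
\end{equation}
\item[(iii)] Every solution with non-constant dilaton is one of these, after a translation and possibly a reflection of $t$.
\item[(iv)] Two sets of Kasner data give the same $g(t),\phi(t)$ exactly when they differ by a relabelling and by orthogonal transformations among basis vectors with equal exponents.
\end{itemize}
\end{theorem}

Parts (i) and (ii) are proved in subsections \ref{s1} and \ref{s2}. The main point is (iii), which occupies subsections \ref{s3}--\ref{s6}.

\subsection{Convergence of the series}\label{s1}

Let $\mathcal A_m$ be the space of matrices whose $(i,j)$ entry is a linear combination of functions $e^{\omega\tau}$, where $\omega$ is a sum of $2m$ exponents of non-zero structure constants and
\begin{equation}\label{gap}
\omega\ge|q_{ij}|+2m\alpha_0 .
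\end{equation}
By (a) each such exponent is less than $3$, so $\omega\le6m$. We have $1\in\mathcal A_0$ and $\mathcal A_m\mathcal A_l\subset\mathcal A_{m+l}$.

Suppose $u_l\in\mathcal A_l$ for $l<m$. Then the coefficients of $\mu^l$ in $\gamma$, $\gamma^{-1}$ and $\xi$ lie in $\mathcal A_l$, and that in $\det\gamma$ has frequencies at least $2l\alpha_0$. Lemma \ref{weights} with $\sigma=\infty$ gives $F_m\in\mathcal A_m$. By \eqref{gap}, $\omega\pm q_{ij}\ge2\alpha_0$. Hence $u_m$ is well defined, symmetric and in $\mathcal A_m$. No resonances or logarithmic terms occur.

Let $\|\cdot\|$ be the sum of the moduli of all coefficients of all entries; this norm is submultiplicative. The coefficients of $\xi_m=u_m'+[D,u_m]$ are $(F_m^\omega)_{ij}/(\omega-q_{ij})$. So $y_m=\|u_m\|+\|\xi_m\|\le K\|F_m\|$, with $K$ independent of $m$. Put $y=\sum y_m\mu^m$. Each entry of $\gamma^{\pm1}$ is majorized by $(1-y)^{-1}$, and a monomial of $\mathcal R$ contains at most $d+4$ such entries. Therefore $y$ is majorized coefficientwise by $K(y^2+\mu)(1-y)^{-d-4}$. By induction $y_m\le Y_m$, where $Y=\sum Y_m\mu^m$ solves
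\[
Y=K(Y^2+\mu)(1-Y)^{-d-4},\qquad Y(0)=0 .
\]
The implicit function theorem shows that $Y$ is analytic at $0$, so $y_m\le K^m$.

Since $2m\alpha_0\le\omega\le6m$, the series and its derivatives converge absolutely and uniformly on a half plane $\operatorname{Re}\tau\le\tau_*$. The sum solves \eqref{main} and satisfies
\begin{equation}\label{class}
u_{ij},\ \xi_{ij}=O\bigl(e^{(|q_{ij}|+2\alpha_0)\tau}\bigr).
\end{equation}
The same bound then holds for $v_{ij}$. Thus $S\to D$, $\theta\to1$, $r\to0$ and $te^{-\tau}\to1$, which gives \eqref{asym}. The left side of \eqref{mom} is constant and tends to zero by (b). Consequently the left side of \eqref{ham} is constant, and it tends to zero by (a). This proves (i).

\subsection{Summation at all times}\label{s2}

We apply the classical summation method of Mittag-Leffler (see \cite{Hardy}). The differential equation is analytic. So for each $\tau_1<\tau_+$ the function $u$ is holomorphic and bounded on a half strip $\operatorname{Re}\tau<\tau_1$, $|\operatorname{Im}\tau|<h$.

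Let $\mathcal H$ be the Hankel contour formed by the unit circle and the two sides of $(-\infty,-1]$. Then $1/\Gamma(1+z)=\frac1{2\pi i}\int_{\mathcal H}e^ww^{-z-1}dw$. For $0<\zeta<h/\pi$ and sufficiently negative $\tau$, termwise integration gives
\[
\sum_{m,\omega}\frac{u_m^\omega e^{\omega\tau}}{\Gamma(1+\zeta\omega)}=\frac1{2\pi i}\int_{\mathcal H}e^w\,u(\tau-\zeta\ln w)\,\frac{dw}{w}.
\]
The left side is entire, because $\|u_m\|\le K^m$ and $2m\alpha_0\le\omega\le6m$. The right side is analytic for real $\tau<\tau_1$. The identity therefore holds for all these $\tau$. As $\zeta\to0$ the right side tends to $u(\tau)$ by dominated convergence. This proves (ii).

\subsection{A monotone metric}\label{s3}

Now take any solution with $N\ne0$. If $\theta$ vanished identically, \eqref{theta} would give $S=0$ and then $N=0$. After reversing time if necessary, we may therefore assume $\theta(\tau_0)>0$ for some $\tau_0$.

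Monotone functions are a standard tool for the Bianchi models \cite{WH}. Here we use a monotone quadratic form, which exists for every $\g$.

\begin{lemma}\label{apriori}
The solution exists on $(-\infty,\tau_0]$. There $\theta>0$, the functions $\theta$, $|S|$ and $r$ are bounded, and $n^2g^{-1}=O(e^{2\delta\tau})$ for some $\delta>0$.
\end{lemma}

\begin{proof}
By \eqref{theta}, $(\theta/n)'=-|S|^2/n\le0$, so $\theta>0$ for $\tau\le\tau_0$. Define
\[
Z=\frac{\theta}{n^2}\,g,\qquad \rho=\theta+\frac{|S|^2}{\theta}.
\]
Then $Z'=Z(2S-\rho)$. Let $s_i$ be the eigenvalues of $S$. Since $N=(\theta-s_i)-\sum_{j\ne i}s_j$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{one}
\rho-2s_i=\frac1\theta\Bigl((\theta-s_i)^2+\sum_{j\neq i}s_j^2\Bigr)\ge\frac{N^2}{d\,\theta}.
\end{equation}
Moreover $\rho\ge\theta$ and $\rho\ge2|S|$, so $|N|\le(1+\sqrt d/2)\rho$. Hence there is $\eta>0$, depending only on $N$ and $d$, with
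\begin{equation}\label{two}
2\rho-2(s_i+s_j)\ge2\rho-2\sqrt2\,|S|\ge(2-\sqrt2)\rho\ge2\eta\qquad(i\ne j).
\end{equation}
Let $z_1\le z_2\le\cdots$ be the eigenvalues of $Z(\tau)$ relative to $Z(\tau_0)$. By \eqref{two} the squared $Z$-norm of any fixed bivector has logarithmic derivative at most $-2\eta$. Thus
\[
z_2^2\ge z_1z_2\ge e^{2\eta(\tau_0-\tau)} .
\]

Next we bound $r$ from above without using $z_1$. Choose a $g(\tau)$-orthonormal basis $e_i$ of corresponding eigenvectors, so that $Z(\tau_0)(e_i,e_i)=\theta/(n^2z_i)$. We have
\[
-\tfrac12B(e_1,e_1)\le\tfrac12\sum_j|[e_1,e_j]|^2\le\tfrac14\sum_{i,j}|[e_i,e_j]|^2 .
\]
Since $B$ is a fixed form, \eqref{scal} gives
\[
r\le-\tfrac12n^2\sum_{i\ge2}B(e_i,e_i)\le\frac{K\theta}{z_2}\le K\theta\,e^{-\eta(\tau_0-\tau)} .
\]
As $(\ln\theta)'=-r/\theta$, we get $\theta\le\theta(\tau_0)e^{K/\eta}$. By \eqref{ham}, $|S|$ and $r$ are then bounded.

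It follows that $g$, $g^{-1}$, $g'$ and $n^{\pm1}$ stay bounded on bounded intervals to the past of $\tau_0$, so the solution extends to $-\infty$. Finally \eqref{one} gives $z_1\ge e^{2\delta(\tau_0-\tau)}$ with $2\delta=N^2/(d\sup\theta)$, and $n^2g^{-1}=\theta Z^{-1}$.
\end{proof}

\subsection{The limiting exponents}\label{s4}

We now let the structure constants evolve in an orthonormal frame, as in \cite{WH} and in the bracket flow of \cite{Lauret}. A frame with $e_i'=-Se_i$ stays orthonormal if it is so initially. Let $\Sigma$ be the symmetric matrix of $S$ in this frame; then $\Sigma'$ is the matrix of $S'$. Define $\lambda$ by $n[e_i,e_j]=\sum_k\lambda^k_{ij}e_k$, and let $|\lambda|^2=\sum_{i,j,k}(\lambda^k_{ij})^2$.

\begin{lemma}\label{limit}
After an increasing affine change of $\tau$ and a constant rotation of the frame, there are $q_i$ obeying (a) and $\epsilon>0$ such that
\[
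\Sigma=D+O(e^{\epsilon\tau}),\qquad \lambda\to0,\qquad ne^{-\tau}\to1 .
\]
\end{lemma}

\begin{proof}
For symmetric matrices $Y,\tilde Y$ put $Q(Y,\tilde Y)=\tr Y\tilde Y-\tr Y\tr\tilde Y$ and
\[
(\Pi(Y)\lambda)(x,y)=(\tr Y+Y)\lambda(x,y)-\lambda(Yx,y)-\lambda(x,Yy).
\]
The operator $\Pi(Y)$ is symmetric. The first two terms of \eqref{ric} contribute to $n^2\Ric$ the matrix
\[
M_{ij}=\tfrac14\sum_{k,l}\lambda^i_{kl}\lambda^j_{kl}-\tfrac12\sum_{k,l}\lambda^l_{ik}\lambda^l_{jk}.
\]
Directly from the definitions,
\begin{equation}\label{flow}
\lambda'=(N+\Pi(\Sigma))\lambda,\qquad \tr M=-\tfrac14|\lambda|^2,\qquad Q(Y,M)=\tfrac14\langle\Pi(Y)\lambda,\lambda\rangle .
\end{equation}

\emph{Convergence.} By Lemma \ref{apriori}, $ne_i=O(e^{\delta\tau})$ in any fixed norm on $\g$. So $n^2B(e_i,e_j)$ and $n\tr\ad_{e_i}$ are $O(e^{\delta\tau})$. Since $r$ is bounded, \eqref{scal} shows that $\lambda$ is bounded. Therefore
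\begin{equation}\label{red}
\Sigma'=-M+O(e^{\delta\tau}),\qquad \theta'=\tfrac14|\lambda|^2+O(e^{\delta\tau}).
\end{equation}
As $\theta>0$, the integral $E(\tau)=\int_{-\infty}^\tau|\lambda|^2$ is finite. Hence $\Sigma$ converges to a matrix $D$. Also $\lambda\to0$, because $\lambda'$ is bounded.

By \eqref{ham}, $\theta\to N+\tr D=|D|$. This limit is not zero, since $N\neq0$. Rescale $\tau$ so that $|D|=1$, and rotate the frame so that $D$ is diagonal. Then (a) holds. For $p=\Sigma-D$, equations \eqref{red} give
\begin{equation}\label{pE}
|p|\le K(E+e^{\delta\tau}),\qquad \tr p=\tfrac14E+O(e^{\delta\tau}).
\end{equation}

\emph{Exponential rate.} We have $\lambda'=A\lambda+\Pi(p)\lambda$, where $A=N+\Pi(D)$ has the eigenvalues $\alpha^k_{ij}$. Split $\lambda=\lambda_++\lambda_0+\lambda_-$ according to their signs. Put $\lambda_\perp=\lambda_++\lambda_-$ and $E_\perp=\int_{-\infty}^\tau|\lambda_\perp|^2$. We must exclude slow decay along the zero modes $\lambda_0$.

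Let $w(Y)=\tr DY-\tr Y=Q(D,Y)-N\tr Y$ and $I=Q(p,p)+\frac14|\lambda_0|^2$. From \eqref{flow} and \eqref{red},
\[
w(p)'=-\tfrac14\langle A\lambda,\lambda\rangle+O(e^{\delta\tau}),\qquad
I'=-\tfrac12\langle\Pi(p)\lambda,\lambda_\perp\rangle+O(e^{\delta\tau}).
\]
Both $w(p)$ and $I$ tend to zero. Integrating, and using \eqref{pE} and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{wI}
|w(p)|\le K(E_\perp+e^{\delta\tau}),\qquad Q(p,p)\le I\le K\bigl(E^{3/2}E_\perp^{1/2}+e^{\delta\tau}\bigr).
\end{equation}

The form $Q$ is positive definite on the kernel of $w$. Indeed, there $|\tr Y|=|\tr DY|\le|Y|$. Equality needs $Y$ proportional to $D$, whereas $w(D)=N\ne0$. Hence $|Y|^2\le K_1Q(Y,Y)+K_2w(Y)^2$ for all symmetric $Y$, with constants $K_1,K_2>0$. Together with \eqref{pE} and \eqref{wI} this yields
\[
E^2\le K\bigl(E^{3/2}E_\perp^{1/2}+E_\perp^2+e^{\delta\tau}\bigr).
\]
By Young's inequality,
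\begin{equation}\label{EE}
E\le K(E_\perp+e^{\delta\tau/2}).
\end{equation}

Let $a$ be the least modulus of a non-zero eigenvalue of $A$. Then
\[
(|\lambda_+|^2-|\lambda_-|^2)'\ge2a|\lambda_\perp|^2-K|p||\lambda||\lambda_\perp|\ge a|\lambda_\perp|^2-K|p|^2|\lambda|^2 .
\]
Integration gives $E_\perp\le K(E'+E^3+e^{\delta\tau})$. Insert this in \eqref{EE} and use $E\to0$ to absorb $E^3$. For small $\epsilon\in(0,\delta/2)$ and all sufficiently negative $\tau$ we get $E'\ge\epsilon E-e^{\delta\tau/2}$, that is
\[
(Ee^{-\epsilon\tau})'\ge-e^{(\delta/2-\epsilon)\tau}.
\]
Integrating from $\tau$ to a fixed time gives $E=O(e^{\epsilon\tau})$, and so $p=O(e^{\epsilon\tau})$. Finally $n'/n=1+\tr p$, so a translation of $\tau$ makes $ne^{-\tau}\to1$.
\end{proof}

\subsection{The limiting basis}\label{s5}

Lemma \ref{limit} concerns a moving frame. We still need a fixed basis of $\g$ which satisfies (b) and (c).

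We use the following case of Levinson's theorem \cite[Theorem 1.3.1]{East}. If $D$ is a constant real diagonal matrix and $p$ is integrable at $-\infty$, then $\Phi'=-\Phi(D+p)$ has a matrix solution $\Phi=e^{-D\tau}T$ with $T\to1$.

We also use an elementary fact, proved by integrating $(e^{-\kappa\tau}y)'$. Suppose $y\to0$ and $y'=\kappa y+O(e^{\omega\tau})$, where $0<\omega\ne\kappa$. Then
\begin{equation}\label{ode}
y=O(e^{\omega\tau})\ \text{ if }\kappa\le0,\qquad y=O(e^{\min(\kappa,\omega)\tau})\ \text{ if }\kappa>0 .
\end{equation}

\begin{lemma}\label{basis}
There are Kasner data, with the exponents of Lemma \ref{limit}, for which the solution has the form \eqref{ansatz} and satisfies \eqref{class}.
\end{lemma}

\begin{proof}
\emph{Step 1: a first basis.} Decrease $\epsilon$ below all non-zero $|q_{ij}|$. The frame $e=(e_1,\dots,e_d)$ obeys $e'=-e(D+p)$. By Levinson's theorem $e=Xe^{-D\tau}T$, where $X=(X_1,\dots,X_d)$ is a fixed basis and $T\to1$. Since $T'=[D,T]-Tp$, \eqref{ode} gives
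\begin{equation}\label{T}
T=1+O(e^{\epsilon\tau}).
\end{equation}

Consider any basis $X$ with this property. The frame $f=Xe^{-D\tau}$ equals $eT^{-1}$. So $\gamma=(TT^T)^{-1}$ and $D+v=T\Sigma T^{-1}$, whence $u,v=O(e^{\epsilon\tau})$. We have $n=e^\tau\sqrt{\det\gamma}$, since the two sides have the same logarithmic derivative and their ratio tends to $1$. Moreover $|c(\tau)|\le K|\lambda|\to0$, which by \eqref{calR} is condition (c). Thus \eqref{veq} and Lemma \ref{weights} apply. We may assume $\epsilon<2\alpha_0$.

\emph{Step 2: off-diagonal decay.} We claim that
\begin{equation}\label{boot}
u_{ij},\ v_{ij}=O(e^{[q_{ij}]_\sigma\tau})
\end{equation}
for every $\sigma$. This is true for $\sigma=\epsilon$. Assume it for some $\sigma\ge\epsilon$. Matrices with this bound form an algebra, which contains $\gamma^{-1}$ by the Cayley--Hamilton theorem. Lemma \ref{weights} gives
\begin{equation}\label{source}
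(\gamma^{-1}\mathcal R)_{ij}=O\bigl(e^{([q_{ij}]_\sigma+2\alpha_0)\tau}\bigr).
\end{equation}
Apply \eqref{ode} to \eqref{veq}, with $\kappa=q_{ij}$ and any $\omega\neq\kappa$ between $[q_{ij}]_\sigma+\epsilon$ and $[q_{ij}]_\sigma+2\alpha_0$. This gives \eqref{boot} for $v$ with $\sigma+\epsilon$ in place of $\sigma$.

A product $u_{ik}v_{kj}$ is $O(e^{|q_{ij}|\tau})$ if $|q_{ik}|,|q_{kj}|\le\sigma$, and it is $O(e^{(\sigma+\epsilon)\tau})$ otherwise. So $\gamma v$ has the improved bound as well. The identity $\xi-\xi^T=2[D,u]$ reads
\[
q_{ij}u_{ij}=(\gamma v)_{ij}-(\gamma v)_{ji}.
\]
It gives the improved bound for $u_{ij}$ when $q_{ij}\ne0$; for $q_{ij}=0$ there is nothing to prove. After finitely many steps, \eqref{boot} and \eqref{source} hold with $\sigma=\infty$.

\emph{Step 3: the final basis.} In the basis $X$,
\begin{equation}\label{fixed}
(S-D)_{ij}=e^{-q_{ij}\tau}v_{ij},\qquad S_{ij}'=O\bigl(e^{(|q_{ij}|-q_{ij}+2\alpha_0)\tau}\bigr).
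\end{equation}
So $S$ converges to an endomorphism $S_\infty$ of $\g$, and $(S_\infty-D)_{ij}=0$ unless $q_i>q_j$. Such a block triangular matrix has the form $UDU^{-1}$, where $(U-1)_{ij}=0$ unless $q_i>q_j$. Since $e^{D\tau}Ue^{-D\tau}=1+O(e^{\epsilon\tau})$, the basis $XU$ also has property \eqref{T}.

Replace $X$ by $XU$. Steps 1 and 2 apply again, and now $S_\infty=D$. The limit of \eqref{mom} is condition (b). Integrating \eqref{fixed} from $-\infty$ gives $v_{ij}=O(e^{(|q_{ij}|+2\alpha_0)\tau})$. The same bound follows for $\xi=2\gamma v$, for $u'=\frac12(\xi+\xi^T)$ and, by integration, for $u$.
\end{proof}

\subsection{Identification with the series}\label{s6}

It remains to show that \eqref{main} has only one solution satisfying \eqref{class}. Let $u$ and $\tilde u$ be two of them, and put
\[
\Delta(\tau)=\sup_{s\le\tau}\,\max_{i,j}\;e^{-(|q_{ij}|+2\alpha_0)s}\bigl(|u_{ij}-\tilde u_{ij}|+|\xi_{ij}-\tilde\xi_{ij}|\bigr)(s)<\infty .
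\]
We estimate $F-\tilde F$ by changing one factor at a time. The first term of $F$ is quadratic in $\xi$, and Lemma \ref{weights} applies to the second. For $s\le\tau$ and $\tau$ sufficiently negative this gives
\[
|F_{ij}-\tilde F_{ij}|(s)\le K\Delta(\tau)\,e^{(|q_{ij}|+4\alpha_0)s}.
\]
Now integrate $(e^{-q_{ij}\tau}\xi_{ij})'=e^{-q_{ij}\tau}F_{ij}$ and $u'=\frac12(\xi+\xi^T)$ from $-\infty$. The boundary terms vanish by \eqref{class}. We find $\Delta(\tau)\le Ke^{2\alpha_0\tau}\Delta(\tau)$. So the two solutions agree at early times, and hence always. With Lemma \ref{basis} this proves (iii).

By \eqref{asym} and $t/n\to1$, a solution determines the endomorphism $D=\lim\frac t2g^{-1}dg/dt$. It also determines the scalar product $\lim t^{-2q}g$ on the eigenspace of each eigenvalue $q$, and the constant $\phi_0$. This fixes the data up to the changes listed in (iv). Conversely, those changes preserve \eqref{main} and \eqref{class}, so they give the same solution. The theorem is proved.\hfill$\square$

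\begin{corollary}
Every solution with non-constant dilaton reaches a Kasner type curvature singularity in finite proper time in at least one time direction. There $t^2R\to(1-\sum_iq_i)^2>0$.
\end{corollary}

\begin{proof}
Equations \eqref{field} give $R=(d\phi/dt)^2=N^2/n^2$. Now use (iii), \eqref{asym} and $t/n\to1$.
\end{proof}

The metric $e^{2\phi/(d-1)}ds^2$ solves Einstein's equations with a massless scalar field, and this correspondence is invertible. So the theorem also gives all Einstein--scalar solutions with a left invariant spatial metric and a non-constant field $\phi(t)$. Their Kasner exponents are $((d-1)q_i+N)/(d-1+N)$.

\section{Example $A_{4,4}$ and accelerating universes}

The algebra $A_{4,4}$ is one of those for which \cite{MR} found no solution. After rescaling its basis,
\[
[X_1,X_4]=k_0X_1,\qquad [X_2,X_4]=k_1X_1+k_0X_2,\qquad [X_3,X_4]=k_2X_2+k_0X_3,
\]
with arbitrary non-zero $k_l$. The corresponding exponents are
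\[
\omega_0=1-q_4,\qquad \omega_1=1+q_1-q_2-q_4,\qquad \omega_2=1+q_2-q_3-q_4 .
\]
Conditions (a)--(c) read
\[
\sum_iq_i^2=1,\qquad q_1+q_2+q_3=3q_4,\qquad q_4\ne\tfrac14,\qquad \omega_1,\omega_2>0 .
\]

Let $L$ be the $3\times3$ matrix $L_{ji}=c^j_{i4}(\tau)$. By \eqref{ric}, $\ric(1,c)$ is block diagonal, with blocks $\frac12[L,L^T]-\frac12(\tr L)(L+L^T)$ and $-\frac14\tr(L+L^T)^2$. Put $x_l=k_le^{\omega_l\tau}/(2\omega_l)$. Since $q_{12}=\omega_1-\omega_0$ and $q_{23}=\omega_2-\omega_0$, the first step of \eqref{rec} gives
\begin{equation}
u_1=\begin{pmatrix}
6x_0^2-x_1^2&3x_0x_1&0&0\\
3x_0x_1&6x_0^2+x_1^2-x_2^2&3x_0x_2&0\\
0&3x_0x_2&6x_0^2+x_2^2&0\\
0&0&0&6x_0^2+x_1^2+x_2^2
\end{pmatrix}.
\end{equation}
In general $u_m$ is a homogeneous polynomial of degree $2m$ in $x_0,x_1,x_2$. The off-diagonal entries of $u_1$ never vanish, which explains why the diagonal ansatz fails here.

As a check, take $k_1=k_2=0$, which is the algebra $A^{1,1}_{4,5}$. Then $\gamma$ is a multiple of the identity, and \eqref{main} becomes $\gamma''=\gamma'^2/\gamma+24\omega_0^2x_0^2\gamma^4$. The recursion gives
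\[
\gamma=1+6x_0^2+45x_0^4+\dots=(1-9x_0^2)^{-2/3},
\]
which has the $\sinh^{-2/3}$ form found in \cite{MR}.

The accelerating example of \cite{MR} is the $VII_0\oplus R$ solution with all $q_i=-\frac12$ and $u=0$. It contracts for $t>0$, and its time reverse is an accelerated expansion of pre-big bang type \cite{GV}. This behaviour requires no special algebra and no special initial data.

\begin{corollary}
Suppose all $q_i<0$. Then, in the time reversed solution and close to the singularity, the string frame length of every non-zero $X\in\g$ grows without bound and with positive acceleration. For every $\g$ such solutions fill a non-empty open set of Cauchy data obeying the constraints. If some $q_i\ge0$, the length of $X_i$ stays bounded near the singularity.
\end{corollary}

\begin{proof}
Let $\ell^2=g(X,X)$ and $s=\ell'/\ell=g(SX,X)/\ell^2$. Then
\[
s'=\frac{g(S'X,X)}{\ell^2}+2\Bigl(\frac{g(SX,SX)}{\ell^2}-s^2\Bigr)\ge-|\Sigma'|,\qquad
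\frac{d^2\ell}{dt^2}=\frac{\ell}{n^2}\,(s'+s^2-\theta s).
\]
We have $\Sigma'\to0$, $\theta\to1$ and $s\le\max_iq_i+o(1)<0$, uniformly in $X$. This proves the first statement. The last one follows from \eqref{asym}. The data with $q_i=-1/\sqrt d$ show that the set is not empty.

For openness, note that all $\alpha^k_{ij}$ are positive when all $q_i<0$. Hence $N+\Pi(\Sigma)\ge a>0$, $\Sigma<0$ and $\theta>0$ on a closed neighbourhood of the limiting value of $(N,\Sigma)$. Fix a very early time $\tau_1$. A solution with nearby Cauchy data then has $(N,\Sigma(\tau_1))$ close to that limiting value, and $\lambda(\tau_1)$ small. As long as it stays in the neighbourhood, \eqref{flow} gives $|\lambda(\tau)|\le|\lambda(\tau_1)|e^{a(\tau-\tau_1)}$ for $\tau\le\tau_1$. Since $|\Sigma'|\le K|\lambda|^2$, the matrix $\Sigma$ moves by at most $K|\lambda(\tau_1)|^2/a$. So it never leaves the neighbourhood, and its limit is negative definite.
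\end{proof}

\section{Conclusion}

Formulas \eqref{ansatz}, \eqref{rec} and \eqref{global} give the general torsion free solution with non-constant dilaton over any Lie group. Finding all the solutions for a given algebra is thereby reduced to the algebraic conditions (a)--(c). The answer is a series, and we do not claim that it has a closed form.

The assumption $N\ne0$ cannot be removed from part (iii). For $N=0$ the equations are those of vacuum gravity. The Milne metric $g_{ij}=t^2\delta_{ij}$ over $A^{1,1}_{4,5}$ is then a solution which is not of Kasner type. So is the product of a line with an oscillating vacuum Bianchi $IX$ solution \cite{R1}.

Finally, if $\g$ has a centre, Buscher's rules \cite{Buscher} along a central direction are algebraic in $g_{ij}$. They turn each solution found here into an explicit dual background, which in general has torsion, as in the $A_{4,8}$ example of \cite{MR}. A classification of all solutions with torsion, or with $\Lambda\neq0$, is not obtained here. In those cases $\phi'$ is no longer conserved, and the estimate \eqref{one} would need a replacement.

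\begin{thebibliography}{99}
\small
\bibitem{GV} M. Gasperini and G. Veneziano, Phys. Rept. 373 (2003) 1.
\bibitem{LWC} J. E. Lidsey, D. Wands and E. J. Copeland, Phys. Rept. 337 (2000) 343, hep-th/9909061.
\bibitem{BK} N. A. Batakis and A. A. Kehagias, Nucl. Phys. B 449 (1995) 248, hep-th/9502007.
\bibitem{GR} M. Gasperini and R. Ricci, Class. Quantum Grav. 12 (1995) 677.
\bibitem{Hervik} S. Hervik, Class. Quantum Grav. 19 (2002) 5409.
\bibitem{MR} B. Mojaveri and A. Rezaei-Aghdam, \emph{4+1 dimensional homogeneous anisotropic string cosmological models}, arXiv:1106.1795.
\bibitem{sequel} \emph{4+1 D homogeneous anisotropic string cosmological models with dilaton and anti-symmetric matter}, arXiv:2401.15650.
\bibitem{TC} P. A. Terzis and T. Christodoulakis, \emph{Lie algebra automorphisms as Lie point symmetries and the solution space for Bianchi Type I, II, IV, V vacuum geometries}, arXiv:1007.1561.
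\bibitem{BKh} V. A. Belinskii and I. M. Khalatnikov, Sov. Phys. JETP 36 (1973) 591.
\bibitem{R1} H. Ringstr\"om, \emph{The Bianchi IX attractor}, Ann. Henri Poincar\'e 2 (2001) 405.
\bibitem{Rad} K. Radermacher, \emph{Orthogonal Bianchi B stiff fluids close to the initial singularity}, arXiv:1712.02699.
\bibitem{OG} H. Oude Groeniger, \emph{Quiescence for the exceptional Bianchi cosmologies}, arXiv:2311.05522.
\bibitem{R2} H. Ringstr\"om, \emph{Initial data on big bang singularities in symmetric settings}, arXiv:2202.11458.
\bibitem{R3} H. Ringstr\"om, \emph{On the structure of big bang singularities in spatially homogenous solutions to the Einstein non-linear scalar field equations}, arXiv:2505.00429.
\bibitem{DHRW} T. Damour, M. Henneaux, A. D. Rendall and M. Weaver, Ann. Henri Poincar\'e 3 (2002) 1049, gr-qc/0202069.
\bibitem{FRS} G. Fournodavlos, I. Rodnianski and J. Speck, J. Amer. Math. Soc. 36 (2023) 827.
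\bibitem{OPR} H. Oude Groeniger, O. Petersen and H. Ringstr\"om, \emph{Formation of quiescent big bang singularities}, arXiv:2309.11370.
\bibitem{FGR} A. Franco-Grisales and H. Ringstr\"om, \emph{Complete asymptotics in the formation of quiescent big bang singularities}, arXiv:2602.02373.
\bibitem{Gun} B. E. Gunara, arXiv:2609.11979.
\bibitem{Besse} A. L. Besse, \emph{Einstein Manifolds}, Springer, 1987.
\bibitem{AR} L. Andersson and A. D. Rendall, Commun. Math. Phys. 218 (2001) 479.
\bibitem{PW} J. Patera and P. Winternitz, J. Math. Phys. 18 (1977) 1449.
\bibitem{Hardy} G. H. Hardy, \emph{Divergent Series}, Oxford University Press, 1949.
\bibitem{WH} J. Wainwright and L. Hsu, Class. Quantum Grav. 6 (1989) 1409.
\bibitem{Lauret} J. Lauret, \emph{Ricci flow of homogeneous manifolds}, Math. Z. 274 (2013) 373.
\bibitem{East} M. S. P. Eastham, \emph{The Asymptotic Solution of Linear Differential Systems}, Oxford University Press, 1989.
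\bibitem{Buscher} T. H. Buscher, Phys. Lett. B 194 (1987) 59.
\end{thebibliography}

\end{document}
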